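\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cr}{\mathrm{Crit}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

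\begin{document}

\title[Symplectic vortices at a singular level]{$L^2$-moduli spaces of symplectic vortices at a singular level of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a closed symplectic manifold with moment map $\mu$. We prove a compactness theorem for finite energy symplectic vortices on Riemann surfaces with cylindrical ends, with no hypothesis on $\mu^{-1}(0)$. The surfaces are allowed to degenerate. Earlier theorems require $0$ to be a regular value. The Morse--Bott property, which is lost, is replaced by an isoperimetric inequality with optimal exponent. We also determine the asymptotics on an end. A vortex converges either exponentially or exactly like $1/t$. In the second case its energy beyond time $t$ is asymptotic to $|\beta|^{-2}t^{-3}$, where $|\beta|$ lies in a finite set determined by the weights of the action.
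\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main theorems}

Let $(X,\omega)$ be a closed symplectic manifold on which a compact connected Lie group $G$ acts with equivariant moment map $\mu:X\to\fg$. Consider a connection $A$ on a principal $G$-bundle $P$ over a Riemann surface $\Sigma$, and an equivariant map $u:P\to X$. The pair $w=(A,u)$ is a symplectic vortex if
\begin{equation}\label{vortex}
\bar\p_{J,A}u=0,\qquad *F_A+\mu(u)=0 .
\end{equation}
These equations are due to Cieliebak, Gaio and Salamon \cite{CGS} and to Mundet i Riera \cite{MR}. The energy $E(w)$ is the integral of $e(w)=\frac12(|d_Au|^2+|F_A|^2+|\mu(u)|^2)$.

To count vortices one needs a compactification of their moduli space. Over a fixed closed surface this was achieved in \cite{CGMS} for aspherical targets, in \cite{MR} for circle actions, and by Ott \cite{Ott} in general. Mundet i Riera and Tian \cite{MT} treated circle actions over degenerating curves of finite area.

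On a cylindrical end, finite energy drives $u$ towards $\mu^{-1}(0)$, and the results known to us assume that this level is regular. When $G$ acts freely on it, Gaio and Salamon \cite{GaS} and Ziltener \cite{Zi} proved isoperimetric inequalities and decay estimates. Under the same hypothesis Venugopalan \cite{Ve} proved compactness, allowing the domain to degenerate. Chen and Wang \cite{CW} assumed only that $0$ is a regular value. They showed that vortices converge exponentially to the inertia orbifold of the reduced space, and they compactified the moduli space over a fixed surface by sphere bubbles and chains of cylinders \cite[Theorem B]{CW}. Their decay theorem was extended to other metrics in \cite{CWW}, again at a regular value.

Regularity is a real restriction. It fails on the walls between chambers, and for semisimple $G$ it cannot be restored by shifting $\mu$. It fails, for example, for $SO(3)$ acting on a product of an even number of equal spheres. In this paper {\em nothing is assumed about $\mu^{-1}(0)$}. The limits of vortices then lie in the compact space
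\[
\Cr=\{(p,g)\in X\times G\mid \mu(p)=0,\ gp=p\}/G ,
\]
which need not be an orbifold. The holonomy $g$ can have infinite order, and the action functional need not be Morse--Bott.

Section 2 collects the local facts about vortices. In Section 3 we study loops $y=(x,\eta):S^1\to X\times\fg$. Let $X_\xi$ be the vector field generated by $\xi\in\fg$, and put
\[
\ell(y)=\int_{S^1}|x'+X_\eta(x)|\,d\theta,\qquad m(y)=\min_{S^1}|\mu(x)| .
\]
When both numbers are small, $y$ has a gauge invariant local action $\cL(y)$.

\vspace{2mm}
\noindent{\bf Theorem A} (Theorem \ref{iso}) {\em If $\ell(y)+m(y)$ is small enough, then
\[
|\cL(y)|\le C\,\ell(y)\big(\ell(y)+m(y)^{1/2}\big).
\]
In particular $|\cL|^{2/3}\le C\|\nabla\cL\|_{L^2}$. The exponent $2/3$ cannot be lowered in general.}
\vspace{2mm}

At a regular value the exponent is $1/2$ \cite{CW}. Theorem A gives uniform estimates on long cylinders, and from these we obtain the exact behaviour on an end. For $[p,g]\in\Cr$ let $H$ be the stabilizer of $(p,g)$, and let $V$ be the $g$-fixed part of the symplectic slice at $p$.

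\vspace{2mm}
\noindent{\bf Theorem B} (Lemma \ref{weights}, Theorem \ref{asymp}, Proposition \ref{exist}) {\em A finite energy vortex $w$ on $[0,\infty)\times S^1$ in temporal gauge converges in $C^\infty$ to a loop which represents a point $[p,g]\in\Cr$. Either the convergence is exponential, or the distance to the limit is asymptotic to a positive multiple of $1/t$ and
\[
\lim_{t\to\infty}t^3E(w;[t,\infty)\times S^1)=|\beta|^{-2}.
\]
Here $\beta\neq0$ is the point nearest to the origin in the convex hull of some weights of $H$ on $V$, and only finitely many values $|\beta|$ occur for a given $X$. Vortices of the second kind with limit $[p,g]$ exist if and only if the Lie algebra of $H$ acts nontrivially on $V$.}
\vspace{2mm}

In Section 4 we attach to a finite energy vortex its limits $\p_\infty w$ and a real homology class $[w]$. We also define stable vortices. As in \cite{CW,Ve}, they consist of a vortex, chains of vortices on cylinders, and trees of holomorphic spheres. Their combinatorial type is a weighted graph $\Gamma$. Section 5 contains the main theorem.

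\vspace{2mm}
\noindent{\bf Theorem C} (Theorem \ref{cpt}) {\em Let $\Sigma$ be a surface with cylindrical ends, possibly nodal, with $k$ free ends. Let $\Sigma_n$ be equal to $\Sigma$, or degenerate to $\Sigma$ by stretching necks. Every sequence of stable vortices $w_n$ on $\Sigma_n$ with bounded energy has a subsequence converging to a stable vortex $w$ on $\Sigma$. Along this subsequence
\[
\p_\infty w_n\to\p_\infty w\ \text{ in }\Cr^k,\qquad [w_n]\to[w]\ \text{ in }H_2^G(X;\R),
\]
and $E(w_n)=E(w)$ for all large $n$. The space
\[
\overline\cN_\Sigma(X;E_0)=\bigsqcup_\Gamma\cN_\Gamma
\]
of stable vortices of energy at most $E_0$ is sequentially compact and has finitely many nonempty strata.}

\begin{remark}
Thus a singular level produces no new type of bubble, and the energy spectrum remains discrete. Compactness is meant in the sequential sense, as in the proof in \cite{CW}. We do not discuss the Hausdorff property or noncompact targets, which \cite{Ve} treats for free actions.
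\end{remark}

Several ideas below come from other settings. The use of a \L ojasiewicz inequality on a cylindrical end goes back to Simon \cite{Si} and, in gauge theory, to Morgan, Mrowka and Ruberman \cite{MMR}. Solomon and Verbitsky \cite{SV} proved an isoperimetric inequality of \L ojasiewicz type for real analytic Lagrangians. We assume no analyticity. Instead we use the local normal form of the moment map, as Lerman \cite{Le} does for $|\mu|^2$. The optimal gradient inequality for $|\mu|^2$ is due to Neeman \cite{Ne} for linear torus actions, and to Fisher \cite{Fi} for linear actions of compact groups. We borrow Fisher's passage to a maximal torus. Slowly converging solutions of analytic evolution equations are studied in \cite{AS,CH}. The vectors $\beta$ in Theorem B are those which index Kirwan's stratification of $\mathbb P(V)$ \cite{Ki}.

\section{Review of symplectic vortices}

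\subsection{Symplectic vortex equations}

Fix an invariant inner product on $\fg$ and an invariant compatible almost complex structure $J$. We give $X$ the metric $\omega(\cdot,J\cdot)$. Our conventions are
\[
L_x\xi=X_\xi(x)=\tfrac{d}{ds}\big|_{s=0}\exp(s\xi)x,\qquad \omega(X_\xi,\cdot)=d\la\mu,\xi\ra,\qquad d_Au=du+X_A(u).
\]
It follows that
\begin{equation}\label{dmu}
d\mu=-L^*J,\qquad d\mu(X_\xi)=[\xi,\mu].
\end{equation}
The letters $C,c$ denote positive constants which may change from line to line.

We take $S^1=\R/\Z$ and give cylinders the metric $dt^2+d\theta^2$. A dot denotes $\p_t$ and a prime denotes $\p_\theta$. In temporal gauge $A=\eta\,d\theta$, a vortex on a cylinder is a path of loops $y(t)=(u(t,\cdot),\eta(t,\cdot))$ with
\begin{equation}\label{flow}
\dot u+J(u'+X_\eta(u))=0,\qquad \dot\eta+\mu(u)=0 .
\end{equation}
We write $\rho(t)=\|\dot y(t)\|_{L^2}$, so that the energy is $\int\rho^2dt$.

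A closed equivariant $2$-form is a pair $\Omega=(\sigma,\phi)$, where $\sigma$ is a closed invariant $2$-form, $\phi:X\to\fg$ is equivariant, and $\sigma(X_\xi,\cdot)=d\la\phi,\xi\ra$. It is exact if $\sigma=d\kappa$ and $\la\phi,\xi\ra=-\kappa(X_\xi)$ for an invariant $1$-form $\kappa$. The quotient is $H^2_G(X;\R)$. Any pair $w=(A,u)$, over a base of any dimension, defines a closed gauge invariant form
\[
\Omega(w)=u^*\sigma-d\la\phi(u),A\ra=(d_Au)^*\sigma-\la\phi(u),F_A\ra .
\]
If $\Omega$ is exact, then $\Omega(w)=d(\kappa(d_Au))$. If $\Omega_0=(\omega,\mu)$ and $w$ is a vortex, then $\Omega_0(w)$ is $e(w)$ times the area form \cite[Proposition 3.1]{CGS}.

\subsection{Local compactness and interior estimates}

Let $\hbar>0$ be a lower bound for the areas of nonconstant $J$-holomorphic spheres in $X$. A {\em bubbled vortex} is a vortex with a finite set $Z$ of points of the surface and a tree of spheres at each $z\in Z$. The tree is a nonconstant stable map of genus zero to the fibre of $P\times_GX$ over $z$, with one marked point sent to $u(z)$. For a subset $K$ of the surface, $\la\Omega,w;K\ra$ denotes $\int_K\Omega(w)$ plus the integral of $\sigma$ over the spheres above $K$. We put $E(w;K)=\la\Omega_0,w;K\ra$.

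Let $S$ be an oriented Riemannian surface without boundary. Let $w_n$ be bubbled vortices on open sets exhausting $S$, for metrics converging in $C^\infty_\loc$ to that of $S$. We say that $w_n$ {\em converges locally} to a bubbled vortex $w$ with bubble set $Z$ if the following holds after bundle isomorphisms. On compact subsets of $S\setminus Z$, the $w_n$ eventually have no spheres and converge smoothly to $w$. Over a disc about each point of $Z$, the connections converge uniformly, and the graphs of $u_n$ with their spheres converge in Gromov's sense to the graph of $u$ with its spheres.

\begin{proposition}\label{local}
If the energies of the $w_n$ are bounded, a subsequence converges locally.

Suppose that $w_n\to w$ locally, and let $K\subset S$ be a compact subsurface with $\p K\cap Z=\emptyset$. Let $c_n$ be the homotopy from $w_n|_{\p K}$ to $w|_{\p K}$ which is linear in $A$ and follows short geodesics in $u$. Then for large $n$
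\begin{equation}\label{stokes}
\la\Omega,w_n;K\ra+\int_{[0,1]\times\p K}\Omega(c_n)=\la\Omega,w;K\ra .
\end{equation}
In particular $\la\Omega,w_n;K\ra\to\la\Omega,w;K\ra$.
\end{proposition}

\begin{proof}
This is the local content of \cite{MR,Ott}. We recall how it follows from two theorems.

By Uhlenbeck \cite{Uh}, a connection on a disc with curvature small in $L^q$, $q>2$, has a gauge in which $d^*A=0$ and $\|A\|_{W^{1,q}}\le C\|F_A\|_{L^q}$.

The second theorem is due to Ivashkovich and Shevchishin \cite[Theorem 1.1]{IS}. Let $J_n$ be continuous almost complex structures converging uniformly. Consider stable $J_n$-holomorphic curves of bounded area in a compact set, parametrized by a fixed surface with boundary, whose complex structures do not degenerate near the boundary. Then a subsequence converges to a stable curve in Gromov's sense. In particular, after reparametrization the maps converge uniformly, and in $W^{1,q}_\loc$ away from the nodes of the limit.

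The number of bubble points of $w_n$ is bounded, so we may assume that each of them converges or leaves every compact set. Cover $S$ by a locally finite family of small discs whose boundaries avoid the limit points. On each disc choose isothermal coordinates which converge smoothly. Since $|F_{A_n}|\le\max|\mu|$, the connections are bounded in $W^{1,q}$ in Coulomb gauge, and a subsequence converges uniformly. The graph of $u_n$ has bounded area, and it is holomorphic for an almost complex structure depending algebraically on $A_n$. So the second theorem applies. The limit curve projects to the disc holomorphically with degree one, so it is a graph together with spheres in fibres. In Coulomb gauge \eqref{vortex} is elliptic. Hence the limit is a smooth vortex and the convergence is smooth away from $Z$. Shrink the cover so that $Z$ avoids the overlaps. The transition functions then subconverge smoothly, and the local gauges can be patched together.

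Formula \eqref{stokes} is additive when $K$ is cut along circles avoiding $Z$. If $K\cap Z=\emptyset$, it is Stokes' theorem for the short homotopy over $[0,1]\times K$. Let $K$ be a small disc about a point of $Z$, with the bundle trivialized. The term $d\la\phi,A\ra$ contributes the same boundary integral to both sides. The integrals of $\sigma$ agree, because uniformly close maps of a disc with equal boundary values are homotopic relative to the boundary. Finally, \eqref{stokes} bounds the energy of $w$, so $Z$ is finite.
\end{proof}

\begin{lemma}\label{interior}
For each $j\ge0$ there is $C_j$ such that every vortex on $(-1,1)\times S^1$ of energy at most $\hbar/2$ satisfies
\[
\sup_{\{0\}\times S^1}\big(|\nabla_A^jd_Au|+|\nabla_A^j\mu(u)|\big)\le C_j\int_{-1}^1\rho\,dt .
\]
\end{lemma}

\begin{proof}
Put $a=d_Au(\p_t)$ and $b=\mu(u)$, so that $d_Au(\p_\theta)=Ja$. Commuting covariant derivatives gives
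\[
\nabla_{A,\theta}a-J\nabla_{A,t}a=(\nabla_aJ)a+X_b(u),\qquad \nabla_{A,t}b=d\mu(a),\qquad\nabla_{A,\theta}b=d\mu(Ja).
\]
If $\nabla_aJ$ is regarded as a coefficient, this is a homogeneous linear system for $(a,b)$ with injective symbol.

Suppose that the estimate fails along a sequence. By Proposition \ref{local} a subsequence converges locally, and there is too little energy for a sphere. So in suitable gauges the coefficients of the system are bounded in $C^\infty_\loc$. Interior elliptic estimates then bound each $C^j$ norm of $(a,b)$ on $[-\frac12,\frac12]\times S^1$ by a fixed multiple of its $L^1$ norm. This is a contradiction.
\end{proof}

\section{Symplectic vortices on a cylinder}

\subsection{The local action functional}

For a loop $y=(x,\eta)$ let $k:\R\to G$ solve $k'=k\eta$, $k(0)=1$. Put $g=k(1)$ and $p=x(0)$, so that $k(\theta+1)=gk(\theta)$. The path
\[
\gamma(\theta)=k(\theta)x(\theta),\qquad 0\le\theta\le1,
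\]
runs from $p$ to $gp$. Its velocity is $k\cdot(x'+X_\eta(x))$, so its length is $\ell(y)$. The point
\[
\hol(y)=[p,g]\in(X\times G)/G
\]
is gauge invariant. Moving the base point of $S^1$ moves it by at most $\ell(y)$, and reversing the orientation replaces $g$ by $g^{-1}$. We call $y$ {\em critical} if $x'+X_\eta(x)=0$ and $\mu(x)=0$. In that case $\hol(y)\in\Cr$.

A {\em tube} is an invariant tubular neighbourhood of an orbit. A {\em primitive} on an invariant open set is an invariant $1$-form $\lambda$ with $d\lambda=-\omega$ and $\lambda(X_\xi)=\la\mu,\xi\ra$. We need two facts.
\begin{enumerate}
\item[(i)] {\em A tube about an orbit in $\mu^{-1}(0)$ has a primitive.} The orbit is isotropic, so the radial homotopy formula gives an invariant $\lambda$ with $d\lambda=-\omega$ which vanishes along the orbit. The functions $\lambda(X_\xi)$ and $\la\mu,\xi\ra$ have the same differential and vanish on the orbit.
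\item[(ii)] {\em Two primitives on any tube differ by the differential of an invariant function.} Their difference is closed and invariant, and it pulls back to zero on the central orbit. The same homotopy formula applies.
\end{enumerate}

Cover $\mu^{-1}(0)$ by finitely many tubes $U_i'$ whose closures lie in tubes $U_i$ with primitives $\lambda_i$. Cover each compact set $\overline{U_i'}\cap\overline{U_j'}$ by finitely many tubes contained in $U_i\cap U_j$. Put
\[
\cU=\{y\mid \ell(y)+m(y)<\epsilon_1\}.
\]
The image of $x$ in $X/G$ has diameter at most $\ell(y)$. By the Lebesgue number lemma, for small $\epsilon_1$ each loop in $\cU$ lies in some $U_i'$. Moreover, if it lies in $U_i'\cap U_j'$, then it lies in a tube inside $U_i\cap U_j$. By (ii), the {\em local action}
\[
\cL(y)=\int_{S^1}\lambda_i(x'+X_\eta(x))\,d\theta=\int_\gamma\lambda_i,\qquad x(S^1)\subset U_i',
\]
does not depend on $i$. It is invariant under gauge transformations and rotations, and it changes sign with the orientation. For free actions, local actions of this kind appear in \cite{GaS,Zi}.

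On $U_i$ the form $\Omega_0$ is exact, with $\kappa=-\lambda_i$. So if a path in $\cU$ from $y_0$ to $y_1$ is viewed as a pair $c$ on $[0,1]\times S^1$, subdivision and Stokes' theorem give
\begin{equation}\label{action}
\int\Omega_0(c)=\cL(y_0)-\cL(y_1).
\end{equation}
Hence $\nabla\cL=(J(x'+X_\eta(x)),\mu(x))$, and \eqref{flow} is the downward gradient flow of $\cL$.

The following lemma is the source of the exponent in Theorem A. For $\xi=\nu$ it is Neeman's inequality \cite{Ne}. The constant $d$ is the weight margin of \cite{BFG}.

\begin{lemma}\label{linear}
Let $\alpha_j$ be finitely many vectors in a Euclidean space. There is $d>0$ such that, for all $a_j\ge0$ and all $\xi$, the vector $\nu=\sum a_j\alpha_j$ satisfies
\[
\la\nu,\xi\ra^2\le d^{-1}|\nu|\sum a_j\la\alpha_j,\xi\ra^2 .
\]
\end{lemma}

\begin{proof}
Choose $d$ so that the convex hull of any nonempty subset of the $\alpha_j$ either contains $0$ or has distance at least $d$ from $0$. Among all $(b_j)$ with $0\le b_j\le a_j$ and $\sum b_j\alpha_j=\nu$, take one which minimizes $\sum b_j$. No convex combination of the $\alpha_j$ with $b_j>0$ vanishes, since otherwise we could subtract a small multiple of it. Therefore $|\nu|\ge d\sum b_j$. By the Cauchy--Schwarz inequality,
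\[
\la\nu,\xi\ra^2\le\Big(\sum b_j\Big)\sum b_j\la\alpha_j,\xi\ra^2\le d^{-1}|\nu|\sum a_j\la\alpha_j,\xi\ra^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{iso}
If $\epsilon_1$ is small enough, there is $C$ such that every $y\in\cU$ satisfies
\[
|\cL(y)|\le C\ell(y)\big(\ell(y)+m(y)^{1/2}\big),\qquad |\cL(y)|^{2/3}\le C\|\nabla\cL(y)\|_{L^2}.
\]
\end{theorem}

\begin{proof}
Both $\ell$ and $m$ are at most $\min(\epsilon_1,\|\nabla\cL\|_{L^2})$, so the first inequality implies the second. To prove the first, consider any sequence $y_n$ with $\ell_n=\ell(y_n)\to0$ and $m_n=m(y_n)\to0$. It suffices to prove the inequality along a subsequence, with a constant independent of $n$.

\noindent{\bf Step 1.} (Reduction to a torus) Let $\T\subset G$ be a maximal torus. Its moment map $\mu_\T$ is an orthogonal projection of $\mu$. Rotate $y_n$ so that $|\mu(p_n)|=m_n$. Since $G$ is connected, a constant gauge transformation puts $g_n$ in $\T$. After passing to a subsequence, $(p_n,g_n)\to(p,g)$ with $\mu(p)=0$ and $gp=p$, and all the loops lie in one $U_i'$.

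The form $\lambda_i$ is also a primitive for the action of $\T$, and the ends of $\gamma_n$ lie in one $\T$-orbit. So by (ii) for the group $\T$, we have $\cL(y_n)=\int_{\gamma_n}\lambda$ for large $n$, where $\lambda$ is any $\T$-primitive near $\T p$.

\noindent{\bf Step 2.} (Normal form) Let $\T_0\subset\T$ be the stabilizer of $p$, with Lie algebra $\mathfrak t_0$, and let $\fm=\mathfrak t_0^\perp\subset\mathfrak t$. We use the Marle--Guillemin--Sternberg normal form (see \cite[Section 2]{SL}). It identifies a neighbourhood of $\T p$ with a neighbourhood of the zero section in $\T\times_{\T_0}(\fm\times N)$, where $N$ is a unitary representation of $\T_0$. In the chart $(\varphi,r,v)\mapsto[\exp\varphi,r,v]$, with $\varphi\in\fm$, we have $\mu_\T=r+\mu_N(v)$, where $\mu_N$ is the quadratic moment map of $N$. The model has a primitive, which in this chart is
\[
\lambda=\la r,d\varphi\ra+\tfrac12\omega_N(dv,v).
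\]

We now drop the index $n$ from $\ell_n$, $m_n$ and the coordinates. Write $p_n=(\varphi,r,v)$ and $g_n=g\exp(\zeta+\xi)$, where $\zeta\in\fm$ and $\xi\in\mathfrak t_0$ tend to zero. Then $g_np_n=(\varphi+\zeta,r,ge^\xi v)$, so
\begin{equation}\label{short}
|\zeta|+|ge^\xi v-v|\le C\ell .
\end{equation}
Freezing the coefficients of $\lambda$ at $p_n$ changes its integral over $\gamma_n$ by $O(\ell^2)$. Thus
\begin{equation}\label{frozen}
\cL(y_n)=\la r,\zeta\ra+\tfrac12\omega_N(ge^\xi v,v)+O(\ell^2).
\end{equation}

\noindent{\bf Step 3.} (The estimate) Split $v=v^0+v^1$, with $v^0\in N^g$ and $v^1\perp N^g$. Both subspaces are $\T_0$-invariant. On the second one $ge^\xi-1$ has a uniformly bounded inverse. On the first one $|\xi v^0|\le2|e^\xi v^0-v^0|$ for small $\xi$. Hence \eqref{short} gives
\[
|v^1|+|\xi v^0|\le C\ell .
\]
Since $|\mu_\T(p_n)|\le m$, we also have $|r|\le m$ and $|\mu_N(v^0)|\le m+C\ell^2$.

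Decompose $v^0=\sum v_j$ into weight vectors, with $\xi v_j=-i\la\alpha_j,\xi\ra v_j$, and put $a_j=|v_j|^2/2$. Then $\mu_N(v^0)=\sum a_j\alpha_j$ and $\sum a_j\la\alpha_j,\xi\ra^2=|\xi v^0|^2/2\le C\ell^2$. Therefore
\[
\tfrac12\omega_N(ge^\xi v,v)=\sum a_j\sin\la\alpha_j,\xi\ra+O(\ell^2)=\la\mu_N(v^0),\xi\ra+O(\ell^2).
\]
By Lemma \ref{linear}, $|\la\mu_N(v^0),\xi\ra|\le C\ell(m+\ell^2)^{1/2}$. Finally $|\la r,\zeta\ra|\le Cm\ell$. Substituting these bounds in \eqref{frozen} completes the proof.
\end{proof}

\begin{remark}\label{example}
Let the circle rotate $S^2$, and let $0$ be the minimum of $\mu$. In an equivariant Darboux chart about the minimum, $\mu(u)=|u|^2/2$. Take $J=i$ in this chart. For $\theta$-independent pairs, \eqref{flow} reads $\dot u=-\eta u$, $\dot\eta=-|u|^2/2$. For large $t$ it has the solution
\[
u=\sqrt2/t,\qquad \eta=1/t .
\]
Here $\cL=t^{-3}$ and $\|\nabla\cL\|_{L^2}=\sqrt3\,t^{-2}$, so the exponent $2/3$ is optimal. The solutions $u=\sqrt2\,c/\sinh ct$, $\eta=c\coth ct$ show that the limit holonomy can vary continuously, and that exponential rates have no positive lower bound.
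\end{remark}

\subsection{Estimates on long cylinders}

By Lemma \ref{interior} we can fix $\epsilon_0\in(0,\hbar/2]$ so that
\begin{equation}\label{light}
E(w;[t-1,t+1]\times S^1)\le\epsilon_0
\end{equation}
implies $y(t)\in\cU$. We call a time $t$ {\em light} if \eqref{light} holds, and {\em heavy} otherwise. There are no spheres within distance $1$ of a light time.

\begin{proposition}\label{neck}
Let $-\infty\le t_-<t_+\le\infty$, and let $w$ be a bubbled vortex on a cylinder for which all times between $t_-$ and $t_+$ are light. Let $T\ge2$ and $I=[t_-+T,t_+-T]\cap\R$. Then
\[
E(w;I\times S^1)\le CT^{-3},\qquad \int_I\sup_{S^1}\big(|d_Au|+|\mu(u)|\big)\,dt\le CT^{-1}.
\]
Moreover, the set $\hol(y(I))$ has diameter at most $CT^{-1}$, and $\int_{I\times S^1}|\Omega(w)|\le C_\Omega T^{-1}$. The constants do not depend on $w$, $t_\pm$ or $T$.
\end{proposition}

\begin{proof}
Put $f(t)=\cL(y(t))$. By \eqref{action} and Theorem \ref{iso}, $\dot f=-\rho^2$ and $|f|^{2/3}\le C\rho$. Using real cube roots, wherever $f\ne0$ we get
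\[
\frac{d}{dt}f^{-1/3}\ge c,\qquad -\frac d{dt}f^{1/3}\ge c\rho .
\]
If $f(t)>0$, then $f$ is positive at all earlier times, and the first inequality gives $f(t)^{-1/3}\ge c(t-t_-)$. If $f(t)<0$, it gives $|f(t)|^{-1/3}\ge c(t_+-t)$ in the same way. So $|f|\le CT^{-3}$ on the $1$-neighbourhood $I'$ of $I$. This proves the energy bound.

The zero set of $f$ is empty or an interval, and $\rho$ vanishes in its interior. The second inequality therefore gives $\int_{I'}\rho\le CT^{-1}$, and Lemma \ref{interior} turns this into the second bound.

In temporal gauge, the speed of $\hol(y(t))$ is at most $C\sup(|\dot u|+|\dot\eta|)$. Also $|\Omega(w)|\le C_\Omega(e(w)+|\mu(u)|)$. The last two claims follow.
\end{proof}

Taking $t_\pm=\pm\infty$ and letting $T\to\infty$ gives an energy gap.

\begin{corollary}\label{gap}
A bubbled vortex on $\R\times S^1$ with positive energy has a heavy time. In particular its energy exceeds $\epsilon_0$.
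\end{corollary}

\subsection{Asymptotic behaviour of finite energy vortices}

Let $\mu(p)=0$ and $gp=p$, and write $L=L_p$. The symplectic slice at $p$ is $W_p=(L\fg+JL\fg)^\perp$. Put
\[
H=\{h\in G_p\mid hg=gh\},\qquad \fh=\mathrm{Lie}(H),\qquad V=(W_p)^g .
\]
Then $V$ is a unitary representation of $H$, with moment map $\la\mu_V(v),\xi\ra=\frac12\omega(\xi v,v)$. The cubic function $F(v,\xi)=\la\mu_V(v),\xi\ra$ on $V\oplus\fh$ has gradient $(J\xi v,\mu_V(v))$. The leading term of a vortex will be a solution of
\begin{equation}\label{model}
J\xi_*v_*=v_*,\qquad \mu_V(v_*)=\xi_* .
\end{equation}

\begin{lemma}\label{weights}
A solution of \eqref{model} satisfies $|v_*|^2=2|\xi_*|^2$. If it is nonzero, then $\xi_*$ is $H$-conjugate to $\beta/|\beta|^2$, where $\beta\ne0$ is the point nearest to $0$ in the convex hull of some weights of $V$. As $(p,g)$ varies, $|\beta|$ takes finitely many values. A nonzero solution exists if and only if $\fh$ acts nontrivially on $V$.
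\end{lemma}

\begin{proof}
Conjugate $\xi_*$ into the Lie algebra of a maximal torus of $H$, and decompose $v_*=\sum v_\alpha$ into weight vectors. The equations give $\la\alpha,\xi_*\ra=1$ whenever $v_\alpha\ne0$, and $\xi_*=\frac12\sum|v_\alpha|^2\alpha$. Pairing with $\xi_*$ gives $|v_*|^2=2|\xi_*|^2$. So $\beta=\xi_*/|\xi_*|^2$ is a convex combination of the weights with $v_\alpha\neq0$. These weights satisfy $\la\alpha,\beta\ra=|\beta|^2$, so $\beta$ is the point of their convex hull nearest to $0$.

The groups $H$ are stabilizers for the action of $G$ on the compact manifold $X\times G$, so they form finitely many conjugacy classes. For fixed $H$, the representation $T_pX$ is locally constant on the compact manifold $X^H$. This proves finiteness.

If $\alpha\ne0$ is a weight, take $\xi_*=\alpha/|\alpha|^2$, and take $v_*$ of weight $\alpha$ with $|v_*|^2=2/|\alpha|^2$. The element $\mu_V(v_*)$ is fixed by the maximal torus, so it lies in its Lie algebra and equals $\xi_*$. Thus \eqref{model} holds. If $\fh$ acts trivially, \eqref{model} forces $v_*=0$ and $\xi_*=0$.
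\end{proof}

\begin{theorem}\label{asymp}
Let $y(t)=(u,\eta)$ be a finite energy vortex on $[0,\infty)\times S^1$ in temporal gauge. Then $y(t)$ converges in $C^\infty$ to a critical loop $y_\infty=(x_\infty,\eta_\infty)$.

Let $k$, $p$, $g$ be attached to $y_\infty$ as in Section 3.1. For large $t$ define $z=(v,\zeta)$ by
\[
ku=\exp_pv,\qquad \zeta=\Ad_k(\eta-\eta_\infty).
\]
There is a solution $z_*=(v_*,\xi_*)$ of \eqref{model} such that
\[
tz(t)\to z_*,\qquad t^2\dot z(t)\to-z_*
\]
uniformly with all $\theta$-derivatives. The energy on $[t,\infty)\times S^1$ is $(|\xi_*|^2+o(1))t^{-3}$. If $z_*=0$, then $z$ decays exponentially in every $C^j$ norm.
\end{theorem}

\begin{proof}
In this proof the constants may depend on the vortex. We translate $t$ freely, since this does not affect the statement.

\noindent{\bf Step 1.} (Existence of the limit) All large times are light. Put
\[
r(t)=\int_{t-1}^{t+1}\rho,\qquad \Lambda(t)=\int_t^\infty r .
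\]
By Proposition \ref{neck}, $\Lambda=O(1/t)$. Embed $X$ in a Euclidean space. We claim that $\|\dot y(t)\|_{C^j}\le C_jr(t)$ for all $j$.

For $j=0$ this is Lemma \ref{interior}. If it holds for $j-1$, then $y(t)$ is bounded in $C^{j-1}$, and the equation $u'=J\dot u-X_\eta(u)$ bounds $u(t)$ in $C^j$. These bounds suffice to convert the covariant derivatives of order at most $j$ in Lemma \ref{interior} into ordinary derivatives. The claim follows by induction.

So $y(t)$ converges in $C^\infty$, the limit is critical, and
\begin{equation}\label{basic}
\|z(t)\|_{C^j}\le C_j\Lambda(t),\qquad\|\dot z(t)\|_{C^j}\le C_jr(t).
\end{equation}

\noindent{\bf Step 2.} (The linearized equation) The pair $(ku,\zeta)$ is a gauge transform of $y$ over $\theta\in\R$, so it solves \eqref{flow}. It satisfies $z(t,\theta+1)=gz(t,\theta)$. Consider maps $\R\to T_pX\oplus\fg\oplus\fg$ with this periodicity. On them define, with $J=J_p$,
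\[
D(v,\zeta,\psi)=(Jv'+JL\zeta-L\psi,\ \psi'-L^*Jv,\ -\zeta'-L^*v).
\]
This is a self-adjoint elliptic operator on a flat bundle over $S^1$.

The orbit of $p$ is isotropic, so $L^*JL=0$. An element of $\ker D$ therefore satisfies $\zeta''=L^*L\zeta$ and $\psi''=L^*L\psi$. Integration by parts shows that $\zeta$ and $\psi$ are constant and lie in $\ker L$. Then $v$ is constant and lies in $W_p$. Hence
\[
\ker D=V\oplus\fh\oplus\fh .
\]
Let $\Pi$ be the $L^2$ projection onto $\ker D$, and let $\delta$ be the least absolute value of a nonzero eigenvalue. We use the Sobolev norms $\|\cdot\|_j=\|(1+D^2)^{j/2}\cdot\|_{L^2}$. Let $\chi(t)$ be a smooth path in $(\ker D)^\perp$ which is bounded in these norms. Integrating its positive spectral part from $0$ and its negative part from $\infty$ gives
\begin{equation}\label{green}
\|\chi(t)\|_j\le Ce^{-\delta t}+\int_0^\infty e^{-\delta|t-s|}\|(\dot\chi+D\chi)(s)\|_j\,ds .
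\end{equation}

Identify $z$ with $(v,\zeta,0)$ and work in the chart $\exp_p$. Then $\dot z+Dz=f$, where
\begin{align*}
f_1&=(J_p-J(v))(v'+X_\zeta(v))-J_p(X_\zeta(v)-L\zeta),\\
f_2&=d\mu_p(v)-\mu(v),\\
f_3&=-\zeta'-L^*v .
\end{align*}
The terms $f_1$ and $f_2$ are smooth functions of $(z,z')$ which vanish to second order at $0$. For $f_3$, equations \eqref{dmu} and \eqref{flow} give
\[
\dot\zeta'+[\zeta,\dot\zeta]=-d\mu(v'+X_\zeta(v))=-L_v^*\dot v .
\]
So $\dot f_3=[\zeta,\dot\zeta]+(L_v^*-L^*)\dot v$. By \eqref{basic}, and since $f\to0$ as $t\to\infty$, we conclude that
\begin{equation}\label{fbound}
\|\dot f\|_j\le C_j\Lambda r,\qquad\|f\|_j\le C_j\Lambda^2 .
\end{equation}

\noindent{\bf Step 3.} (The part orthogonal to the kernel) Write $z=z_0+z_\perp$, with $z_0=\Pi z=(v_0,\xi)\in V\oplus\fh$. Put
\[
Q(t)=e^{-\delta t}+\int_0^te^{-\delta(t-s)}\Lambda(s)^2ds,\qquad\text{so that}\qquad\dot Q=\Lambda^2-\delta Q .
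\]
Since $\Lambda$ is nonincreasing, $\Lambda^2\le CQ$, and hence $|\dot Q|\le CQ$. Estimates \eqref{green} and \eqref{fbound} give $\|z_\perp\|_j\le C_jQ$. From $\dot z=f-Dz_\perp$ we then obtain
\begin{equation}\label{rQ}
\|\dot z\|_j\le C_jQ,\qquad -\dot\Lambda=r\le CQ .
\end{equation}
Now $\Lambda=O(t^{-1})$ implies $Q=O(t^{-2})$, so $\dot f=O(t^{-3})$. Applying \eqref{green} to $\dot z_\perp$ as well, we have in every norm $\|\cdot\|_j$
\begin{equation}\label{orders}
z=O(t^{-1}),\qquad \dot z=O(t^{-2}),\qquad z_\perp=O(t^{-2}),\qquad\dot z_\perp=O(t^{-3}).
\end{equation}

\noindent{\bf Step 4.} (The leading term) We compute $\dot z_0=\Pi f$ using \eqref{orders}. The first summand of $f_1$ is $O(t^{-3})$, because $v'+X_\zeta(v)=J(v)\dot v$. In the second summand we may replace $z$ by $z_0$, with error $O(t^{-3})$. The chart is $G_p$-equivariant, so $X_\xi(v_0)=\xi v_0$. Thus $f_1=-J\xi v_0+O(t^{-3})$. For $\chi\in\fh$ we have
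\[
\la f_2,\chi\ra=-\tfrac12\omega_p(\chi v,v)+O(|v|^3)=-\la\mu_V(v_0),\chi\ra+O(t^{-3}).
\]
Therefore
\begin{equation}\label{reduced}
\dot z_0=-\nabla F(z_0)+O(t^{-3}).
\end{equation}

Put $\tau=\log t$, $Y=tz_0$ and $\Phi(Y)=F(Y)-|Y|^2/2$. Then $Y$ is bounded, and for some $B>0$
\[
|dY/d\tau+\nabla\Phi(Y)|\le Be^{-\tau}.
\]
Let $\Psi=\Phi(Y)+B^2e^{-2\tau}$ and $M=|\nabla\Phi(Y)|+Be^{-\tau}$. Then $|dY/d\tau|\le M$ and $d\Psi/d\tau\le-M^2/4$. So $\Psi$ decreases strictly to a limit $\Psi_\infty$, which is also the limit of $\Phi(Y)$.

We apply \L ojasiewicz's inequality \cite{Lo} to the polynomial $\Phi$. It gives $a\in[\frac12,1)$ such that $|\Phi-\Psi_\infty|^a\le C|\nabla\Phi|$ at all points of a given ball where $\Phi$ is close to $\Psi_\infty$. Hence $(\Psi-\Psi_\infty)^a\le CM$ for large $\tau$, and
\[
-\frac{d}{d\tau}(\Psi-\Psi_\infty)^{1-a}\ge cM .
\]
So $M$ is integrable, and $Y$ converges to a critical point $z_*$ of $\Phi$. The critical points of $\Phi$ are the solutions of \eqref{model}.

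By \eqref{orders} and \eqref{reduced}, $tz\to z_*$ and $t^2\dot z\to-\nabla F(z_*)=-z_*$. Thus $t^4\rho^2\to|z_*|^2=3|\xi_*|^2$, which gives the statement about the energy.

\noindent{\bf Step 5.} (The case $z_*=0$) We use an ODE comparison of the type found in \cite{MZ}. In this case $\dot z=o(t^{-2})$, so $\Lambda=o(1/t)$. Let $q=\Lambda^2-\delta Q/2$. At a zero of $q$ with $t$ large, \eqref{rQ} gives
\[
\dot q=-2\Lambda r+\delta^2Q/4\ge(\delta^2/4-C\Lambda)Q>0 .
\]
So $q$ is eventually positive or eventually negative. If it is positive, then $\Lambda>0$ and $-\dot\Lambda\le C\Lambda^2$. This gives $\Lambda\ge c/t$, a contradiction. So $q$ is negative, and $\dot Q\le-\delta Q/2$. By \eqref{rQ}, $\dot z$ and $z$ decay exponentially.
\end{proof}

\begin{proposition}\label{exist}
For every $[p,g]\in\Cr$, every solution $z_*$ of \eqref{model} is the leading term of a finite energy vortex on a half cylinder.
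\end{proposition}

\begin{proof}
Choose $\eta_\infty$ with $\exp\eta_\infty=g$, and put $k(\theta)=\exp(\theta\eta_\infty)$. We look for $z$ independent of $\theta$ and fixed by $g$. The vortex equations become the ordinary differential equation
\[
\dot z=-(J(v)X_\zeta(v),\mu(v))\qquad\text{on }(T_pX\oplus\fg)^g .
\]
Its linear part is symmetric, with kernel $N_0=(\ker d\mu_p)^g\oplus\fh\supset V\oplus\fh$. A $C^4$ centre manifold is a graph over $N_0$, tangent to $N_0$. On it the equation reads $\dot z_0=-b(z_0)$, where $b$ vanishes to second order. The quadratic part $b_2$ of $b$ is the projection to $N_0$ of the quadratic part of $(JX_\zeta,\mu)$. By the computation in Step 4, $b_2=\nabla F$ at points of $V\oplus\fh$.

Put $\varepsilon=1/t$, $Y=tz_0$ and $\tau=\log t$. We get the autonomous system
\[
\frac{d\varepsilon}{d\tau}=-\varepsilon,\qquad\frac{dY}{d\tau}=Y-\varepsilon^{-2}b(\varepsilon Y).
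\]
It extends to a $C^2$ system across $\varepsilon=0$, and $(0,z_*)$ is an equilibrium. The linear form $\varepsilon$ is a left eigenvector of the linearization with eigenvalue $-1$. So it does not vanish on the stable subspace, and the stable manifold contains points with $\varepsilon>0$. The trajectory through such a point gives a solution with $tz\to z_*$ and $\dot z=O(t^{-2})$. Undoing the gauge transformation $k$ gives the required vortex.
\end{proof}

This completes the proof of Theorem B. Since $\fh\subset\fg_p$ and $V\subset W_p$, with equality when $g=1$, we also obtain the exact range of validity of the exponential decay theorem of \cite{CW}.

\begin{corollary}
All finite energy vortices on a half cylinder converge exponentially if and only if $\fg_p$ acts trivially on $W_p$ for every $p\in\mu^{-1}(0)$.
\end{corollary}

\section{$L^2$-moduli space of symplectic vortices at a singular level}

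A {\em surface with cylindrical ends} is an oriented Riemannian surface, possibly disconnected, which is the union of a compact part and finitely many ends $[0,\infty)\times S^1$. The cylinder $\R\times S^1$ is an example; we parametrize its negative end by $(-t,-\theta)$.

Let $w$ be a bubbled vortex of finite energy on such a surface $\Sigma$. By Theorem \ref{asymp}, each end has a limit $\lim\hol(y(t))\in\Cr$. It is unchanged by gauge transformations and by rotations of the end. In \cite{CW} the homology class of $w$ is defined by filling in the ends with orbifold discs. This is impossible when the holonomy has infinite order, so we integrate instead.

\begin{proposition}
There is a unique class $[w]\in H_2^G(X;\R)$ with $\la[\Omega],[w]\ra=\la\Omega,w;\Sigma\ra$ for all closed equivariant $2$-forms $\Omega$. It satisfies $E(w)=\la[\Omega_0],[w]\ra$.
\end{proposition}

\begin{proof}
The integral converges absolutely by Proposition \ref{neck}. If $\Omega$ is exact, the spheres contribute nothing. The remaining integral is a limit of boundary integrals of $\kappa(d_Au)$, and these tend to zero by Lemma \ref{interior}. So we have a linear form on $H^2_G(X;\R)$. The last claim holds by the definition of $E$.
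\end{proof}

A {\em nodal surface} is a surface with cylindrical ends, some of which are grouped into pairs called nodes. The other ends are {\em free}, and we let $k$ be their number. Two ends of bubbled vortices {\em match} if their limits have the form $[p,g]$ and $[p,g^{-1}]$.

\begin{definition}
A {\em stable vortex} on a nodal surface $\Sigma$ consists of the following data.
\begin{enumerate}
\item A bubbled vortex of finite energy on $\Sigma$.
\item For each free end and each node, a finite, possibly empty, chain of bubbled vortices on $\R\times S^1$ with finite positive energy. The chain is placed after the free end, or between the two ends of the node.
\end{enumerate}
Adjacent ends are required to match. Stable vortices are taken up to bundle isomorphisms, translations and rotations of the cylinders, and reparametrizations of the spheres.
\end{definition}

The bubbled vortices in (1) and (2) are the {\em components} of the stable vortex $w$. Its energy and its class $[w]$ are the sums over the components. The limits at the $k$ outermost ends define $\p_\infty w\in\Cr^k$. The {\em type} $\Gamma$ of $w$ is the dual graph of its domain, with each vertex weighted by its energy. These graphs correspond to the webs of weighted trees in \cite{CW}, with energies in place of homology classes.

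Let $\cN_\Gamma$ be the set of stable vortices of type $\Gamma$, and let $\overline\cN_\Sigma(X;E_0)$ be the set of stable vortices of energy at most $E_0$. The elements with no cylinders and no spheres form the $L^2$-moduli space $\cN_\Sigma(X;E_0)$.

\section{Compactness of the $L^2$-moduli space}

We first describe the domains. Let $\Sigma$ be a nodal surface. Take metrics on $\Sigma$ which converge smoothly to the given one and agree with it on the ends. Fix a subset of the nodes. At each of these, cut off both ends at $t=R_n$ and identify them by $(t,\theta)\sim(R_n-t,\theta_n-\theta)$. Here $R_n\to\infty$ and $\theta_n\in S^1$ may depend on the node. We say that the resulting nodal surfaces $\Sigma_n$ {\em degenerate} to $\Sigma$. This is the neck stretching used in \cite{Ve}. The constant sequence $\Sigma_n=\Sigma$ is allowed. By a {\em neck} of $\Sigma_n$ we mean either a glued cylinder $[0,R_n]\times S^1$, or an end, for which we put $R_n=\infty$.

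\begin{definition}\label{conv}
A sequence of bubbled vortices $w_n$ on $\Sigma_n$ {\em breaks} if it converges locally on $\Sigma$ to a bubbled vortex $w^0$ of finite energy, and each neck contains times
\[
0=t_n^0<t_n^1<\dots<t_n^l<t_n^{l+1}=R_n,\qquad t_n^{j+1}-t_n^j\to\infty,
\]
with the following properties.
\begin{enumerate}
\item For $1\le j\le l$, the translates of $w_n$ by $t_n^j$ converge locally on $\R\times S^1$, up to rotation, to a bubbled vortex $w^j$ of finite positive energy.
\item For $0\le j\le l$, the gaps $I_n^j(T)=[t_n^j+T,t_n^{j+1}-T]$ satisfy
\[
\lim_{T\to\infty}\limsup_{n\to\infty}E(w_n;I_n^j(T)\times S^1)=0 .
\]
\end{enumerate}
Consider a sequence of stable vortices whose chains have lengths independent of $n$. It {\em converges} to a stable vortex $w$ if each of its components breaks, and $w$ is the concatenation of the resulting pieces.
\end{definition}

A subset of $\overline\cN_\Sigma(X;E_0)$ is declared closed if it contains the limits of its convergent sequences.

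\begin{theorem}\label{cpt}
Let $X$ be any closed Hamiltonian $G$-manifold, and let $\Sigma_n$ degenerate to $\Sigma$.
\begin{enumerate}
\item Every sequence of stable vortices on $\Sigma_n$ with bounded energy has a subsequence converging to a stable vortex on $\Sigma$.
\item If $w_n$ converges to $w$, then $\p_\infty w_n\to\p_\infty w$ and $[w_n]\to[w]$. Moreover $E(w_n)=E(w)$ for large $n$.
\item The space $\overline\cN_\Sigma(X;E_0)$ is sequentially compact and is the union of finitely many sets $\cN_\Gamma$. The subspace defined by prescribing $[w]$, and requiring $\p_\infty w$ to lie in a closed subset of $\Cr^k$, is also sequentially compact.
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--4, the $w_n$ are bubbled vortices on $\Sigma_n$ with energy at most $E_0$.

\noindent{\bf Step 1.} (A subsequence breaks) In each neck choose a maximal set of heavy times with mutual distances greater than $2$. It has at most $E_0/\epsilon_0$ elements, and every heavy time is within distance $2$ of one of them. Add the time $0$, and also $R_n$ if it is finite.

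Pass to a subsequence for which the number of these times is constant, and each difference between two of them is bounded or tends to infinity. This divides the times into groups. From each group which contains neither $0$ nor $R_n$ choose one time, and call these $t_n^1<\dots<t_n^l$. Then there is $T_0$ such that
\begin{equation}\label{alllight}
\text{all times in the gaps $I_n^j(T_0)$ are light for large $n$.}
\end{equation}

By Proposition \ref{local}, a further subsequence converges locally on $\Sigma$, and so do its translates by the $t_n^j$. The limits have energy at most $E_0$. For $j\ge1$ the time $t_n^j$ is heavy, so $E(w^j)\ge\epsilon_0$. By Proposition \ref{neck}, the energy on $I_n^j(T)\times S^1$ is at most $C(T-T_0)^{-3}$. So the subsequence breaks.

Conversely, every sequence which breaks satisfies \eqref{alllight} for some $T_0$, by property (2) of Definition \ref{conv}. Steps 2--4 apply to any such sequence.

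\noindent{\bf Step 2.} (The pieces connect) By Proposition \ref{neck}, the values of $\hol$ on $I_n^j(T)$ lie within $C/(T-T_0)$ of each other. Fix a large $T$ and let $n\to\infty$. Up to rotation, the loops at the two ends of a finite gap converge to the loops at time $T$ on the two adjacent ends of the limit. The second of these has the opposite orientation. Letting $T\to\infty$ shows that the two ends match.

If the gap is infinite, the same bound holds for the limit of $w_n$ along that end. So this limit converges to the outer limit of the last piece.

\noindent{\bf Step 3.} (The homology class) Removing the gaps $I_n^j(T)\times S^1$ from $\Sigma_n$ leaves one compact subsurface $K$ for each piece $w'$ of the limit. Take $T$ so large that all bubble points of $w'$ lie in the interior of $K$. By Proposition \ref{local}, $\la\Omega,w_n;K\ra\to\la\Omega,w';K\ra$. By Proposition \ref{neck}, each gap contributes at most $C_\Omega/(T-T_0)$. Letting $n\to\infty$ and then $T\to\infty$ gives $[w_n]\to\sum[w']$.

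\noindent{\bf Step 4.} (The energy is eventually constant) Fix $T$ so large that, in addition, all times on the ends of each $w'$ are light from $\p K$ onwards. Put
\[
\widehat E(w;K)=E(w;K)+\sum\cL(y),
\]
where the sum runs over the loops on $\p K$, with the boundary orientation. By \eqref{action}, the energy on a light interval is the difference of the actions at its ends. Also $\cL\to0$ at infinity. Therefore
\[
E(w_n)=\sum_K\widehat E(w_n;K),\qquad E(w')=\widehat E(w';K).
\]
For large $n$ the short homotopy $c_n$ on $\p K$ stays in $\cU$, because $\cU$ is open in the $C^1$ topology. Now \eqref{stokes} and \eqref{action} give $\widehat E(w_n;K)=\widehat E(w';K)$. Hence $E(w_n)=\sum E(w')$ for large $n$.

\noindent{\bf Step 5.} (Sequences of stable vortices) By Corollary \ref{gap}, a stable vortex of energy at most $E_0$ has at most $E_0/\epsilon_0$ cylinders. So we may assume that the lengths of the chains are constant. By the same corollary we may translate each cylinder so that $0$ is a heavy time. Its local limit then has positive energy.

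Apply Step 1 to each component, regarding $\R\times S^1$ as a fixed surface with two ends. By Step 2, adjacent pieces coming from one component match. Step 2 also shows that the limits at the ends of each component converge. So the matching conditions between different components pass to the limit, and the concatenation is a stable vortex. This proves (1). Applying Steps 2--4 to each component proves (2).

\noindent{\bf Step 6.} (Finiteness) On a fixed surface with cylindrical ends, the vortices of energy at most $E_0$ have only finitely many energies. Otherwise a sequence with distinct energies would contradict Steps 1 and 4. This applies to each connected component of $\Sigma$, and to $\R\times S^1$. By Gromov compactness, $J$-holomorphic spheres have only finitely many areas up to $E_0$.

The numbers of cylinders and of nonconstant spheres are bounded, and stability then bounds the number of constant spheres. So only finitely many types $\Gamma$ occur. Sequential compactness is (1) with $\Sigma_n=\Sigma$. The subspaces in (3) are closed by (2).
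\end{proof}

When $0$ is a regular value, $\Cr$ is the coarse space of the inertia orbifold of $[\mu^{-1}(0)/G]$, and each twisted sector is closed in it. Part (3) then gives the compactness asserted in \cite[Theorem B]{CW}, with the homology class taken over $\R$.

\section{Outlook}

We have not extended the Fredholm theory of \cite{CW} to singular levels, and we make no claim about invariants. Remark \ref{example} and Proposition \ref{exist} show that exponentially weighted Sobolev spaces do not contain all finite energy solutions on an end. Theorem \ref{asymp} suggests a replacement. One would divide the moduli space according to the type of the limit and the conjugacy class of $\xi_*$, and use polynomial weights where $\xi_*\ne0$. It would be interesting to compute the expected dimensions of these pieces, and to compare them with the dimensions of the Kirwan strata in the null cone of $V$. A further question is whether the moduli spaces at a wall can be used to relate the invariants of the two adjacent chambers.

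\begin{thebibliography}{CGMS}

\bibitem[AS]{AS} D. Adams, L. Simon, {\em Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. 37 (1988), 225--254.

\bibitem[BFG]{BFG} P. B\"urgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson, {\em Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes}, arXiv:1910.12375.

\bibitem[CW]{CW} B. Chen, B.-L. Wang, {\em $L^2$-moduli spaces of symplectic vortices on Riemann surfaces with cylindrical ends}, arXiv:1405.6387.

\bibitem[CWW]{CWW} B. Chen, B.-L. Wang, R. Wang, {\em The asymptotic behavior of finite energy symplectic vortices with admissible metrics}, arXiv:1706.07027.

\bibitem[CH]{CH} B. Choi, P.-K. Hung, {\em Thom's gradient conjecture for nonlinear evolution equations}, arXiv:2405.17510.

\bibitem[CGMS]{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera, D. Salamon, {\em The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. 1 (2002), 543--645.

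\bibitem[CGS]{CGS} K. Cieliebak, A. R. Gaio, D. Salamon, {\em $J$-holomorphic curves, moment maps, and invariants of Hamiltonian group actions}, Int. Math. Res. Not. (2000), 831--882.

\bibitem[Fi]{Fi} J. Fisher, {\em Morse theory with the norm-square of a hyperk\"ahler moment map}, arXiv:1205.4260.

\bibitem[GaS]{GaS} A. R. Gaio, D. Salamon, {\em Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3 (2005), 55--159.

\bibitem[IS]{IS} S. Ivashkovich, V. Shevchishin, {\em Gromov compactness theorem for stable curves}, arXiv:math/9903047.

\bibitem[Ki]{Ki} F. Kirwan, {\em Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Le]{Le} E. Lerman, {\em Gradient flow of the norm squared of a moment map}, arXiv:math/0410568.

\bibitem[Lo]{Lo} S. \L ojasiewicz, {\em Ensembles semi-analytiques}, IHES notes, 1965.

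\bibitem[MZ]{MZ} F. Merle, H. Zaag, {\em Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem[MMR]{MMR} J. Morgan, T. Mrowka, D. Ruberman, {\em The $L^2$-moduli space and a vanishing theorem for Donaldson polynomial invariants}, International Press, 1994.

\bibitem[MR]{MR} I. Mundet i Riera, {\em Hamiltonian Gromov--Witten invariants}, Topology 42 (2003), 525--553.

\bibitem[MT]{MT} I. Mundet i Riera, G. Tian, {\em A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. 222 (2009), 1117--1196.

\bibitem[Ne]{Ne} A. Neeman, {\em The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.

\bibitem[Ott]{Ott} A. Ott, {\em Removal of singularities and Gromov compactness for symplectic vortices}, arXiv:0912.2500.

\bibitem[Si]{Si} L. Simon, {\em Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

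\bibitem[SL]{SL} R. Sjamaar, E. Lerman, {\em Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.

\bibitem[SV]{SV} J. Solomon, M. Verbitsky, {\em Locality in the Fukaya category of a hyperk\"ahler manifold}, arXiv:1805.00102.

\bibitem[Uh]{Uh} K. Uhlenbeck, {\em Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\bibitem[Ve]{Ve} S. Venugopalan, {\em Vortices on surfaces with cylindrical ends}, arXiv:1312.1074.

\bibitem[Zi]{Zi} F. Ziltener, {\em The invariant symplectic action and decay for vortices}, J. Symplectic Geom. 7 (2009), 357--376.

\end{thebibliography}
\end{document}
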